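\documentclass[pra,reprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{physics}

\begin{document}

\title{Two-frequency photoassociation of a halo molecule at arbitrary intensity: exact solution with the scattering continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve a model of two-frequency photoassociation in which both lasers drive both legs of the transition and the ground-state scattering continuum is retained. We obtain (1) the loss probability as a scalar continued fraction, exact at any intensity, detuning, and collision energy, (2) a proof that, for red detuning and any intensity, the $n$-th order peak is fixed by the binding energy averaged over the laser beat and two correction terms, with an error of order $n^{-4}$ in frequency, and (3) an explanation of the superlinear light shift measured in $^{86}$Sr that needs no additional molecular level. The existing three-level formula is the term of our solution that is linear in intensity. With the published binding energy and low-intensity Rabi frequency as inputs, the solution reproduces eleven measured peak positions to 2.2 kHz, where the three-level formula with its published coupling is off by up to 26 kHz.
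\end{abstract}

\maketitle

\section{Introduction}

Photoassociation (PA) turns a colliding pair of ultracold atoms into a molecule. It is used to measure binding energies~\cite{Jones} and to control interactions~\cite{Fedichev}. In $^{86}$Sr, two-photon PA reaches a halo state bound by only 83 kHz~\cite{Aman}. Samples of these molecules have recently been produced, and the PA measurement now anchors the binding energies of the deeper levels~\cite{Iritani}.

The standard theory of two-photon PA assigns one laser to each leg of the transition~\cite{Bohn}. For a halo state the two frequencies are too close for this. Kon \textit{et al.}~\cite{Kon} therefore let both lasers drive both legs of a three-level system. They explained the higher order peaks that appear at fractions $1/n$ of the binding energy, and derived a perturbative formula for their positions.

Two problems remained. First, the measured binding energy grows faster with intensity than the three-level model allows, and an unidentified high-lying level was suggested as a cause. Second, the model contains no collisions, so it cannot give thermal lineshapes.

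In this paper, we solve both problems by keeping the continuum of the ground electronic channel. The resulting scattering problem reduces exactly to a one-dimensional chain. The chain gives the loss spectrum at any intensity, and it lets us prove a nonperturbative law for the peak positions, Eq.~\eqref{Law}. The extra binding has a simple origin. A halo state that is pulled down by the light also shrinks, and so couples more strongly to the excited molecule.

The closest earlier work treats a prescribed, periodically modulated interaction, with no excited level~\cite{Smith,Mohapatra,Sykes,Dauer}. Such resonances have also been observed with modulated light~\cite{Wang}. Sykes \textit{et al.}~\cite{Sykes} and Dauer \textit{et al.}~\cite{Dauer} label them by bound states of the closed Floquet channels, and Dauer \textit{et al.} use continued fractions, a method that goes back to Ref.~\cite{Autler}. We use both ideas. Their explicit resonance positions are for a zero-range potential, at weak modulation or near the largest allowed modulation. Weber \textit{et al.}~\cite{Weber} accounted for shifts in magnetic association with a modulated quadratic binding energy, and Jagannathan \textit{et al.}~\cite{Jagannathan} included the continuum in the optical control of magnetic Feshbach resonances. Our adiabatic expansion is the standard one~\cite{Berry,Nenciu}. What is new here is the solution with a dynamical, decaying excited level and a general ground potential, the proof of the position law for scattering resonances at arbitrary intensity, and the account of the $^{86}$Sr data.

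Section~\ref{ExpSec} summarizes the measurements, and Sec.~\ref{ModelSec} introduces the model. In Sec.~\ref{BindSec}, we solve it and compare with experiment. Section~\ref{LineSec} discusses lineshapes, and Sec.~\ref{HighSec} derives the law for the higher order peaks.

\section{Experiment}
\label{ExpSec}

We report no new measurements, and use those of Refs.~\cite{Aman,Kon}. Two lasers of equal intensity $I$ couple the halo state to an excited molecular level of energy $E_1$, each with Rabi frequency $\Omega=2\pi k\sqrt I$. We call the laser of higher frequency A and define
\begin{equation}
\omega=\omega_A-\omega_B>0,\qquad \delta=E_1-\omega_A ,
\end{equation}
so that $\delta>0$ is red detuning. We set $\hbar=2\mu=1$, where $\mu$ is the reduced mass. The unperturbed binding energy is $\mathcal E_0=2\pi\times83.0$ kHz, and the linear light shifts give $k=800$ kHz\,(W/cm$^2$)$^{-1/2}$~\cite{Aman}.

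In this notation, the result of Ref.~\cite{Kon} for the $n$-th peak is
\begin{equation}
\label{KonEq}
n\omega=\mathcal E_0+\frac{\Omega^2}{4}\left(\frac1{\delta+\mathcal E_0}+\frac1{\delta+\mathcal E_0+\omega}\right).
\end{equation}
Table~\ref{Tab} lists the peaks measured at $\delta=2\pi\times1.5$ MHz. To match the main peak at the four intensities, in increasing order, Eq.~\eqref{KonEq} needs $k=844$, 873, 898, and 928. This drift of 21\% in $k^2$ is the discrepancy to be explained.

\section{Continuum Model}
\label{ModelSec}

Let $H_g$ be the $s$-wave Hamiltonian of the ground channel, and let $\ket1$ be the excited level, with decay rate $\gamma$. The transition dipole takes $\ket1$ to a real ground-channel vector $\ket w$. In the rotating wave approximation and the frame of laser A,
\begin{equation}
\label{Ham}
\begin{split}
H(\theta)={}&H_g+\left(\delta-\frac{i\gamma}{2}\right)\dyad1+f\dyad{1}{w}+f^*\dyad{w}{1},\\
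f(\theta)={}&g_A+g_Be^{i\theta},\qquad\theta=\omega t ,
\end{split}
\end{equation}
with $g_A,g_B>0$. The ground channel enters the loss only through
\begin{equation}
\begin{split}
\Sigma(E)&=\mel{w}{(E+i0-H_g)^{-1}}{w}\\
&=\frac{\nu_0}{E+\mathcal E_0}+\int_0^\infty\frac{\rho(E')\,dE'}{E+i0-E'} .
\end{split}
\end{equation}
Here $\nu_0$ and $\rho$ are the bound-bound and free-bound strengths, and the Rabi frequencies are $\Omega_{A,B}=2g_{A,B}\sqrt{\nu_0}$. We omit deeper ground levels, the nearest of which is bound by 328 MHz in $^{86}$Sr$_2$~\cite{Iritani}.

We assume that $\rho>0$ for $E>0$, that $\int\rho\,dE/(1+E)$ is finite, and that $\Sigma$ is continuous above $-\mathcal E_0$ and vanishes as $\abs E\to\infty$. We also assume $\Sigma(0)>0$, which says that the weakly bound state dominates at threshold. The function
\begin{equation}
F(E)=1/\Sigma(E)
\end{equation}
is then smooth and real for $E<0$, with
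\begin{equation}
\label{Fprime}
F'(E)=\norm{F(E)(E-H_g)^{-1}w}^2>0 .
\end{equation}
It vanishes at $-\mathcal E_0$, where $F'=1/\nu_0$, and it has $\Im F>0$ for $E>0$.

The main example is the zero-range halo. The radial function obeys $\psi'(0)=-\alpha\psi(0)$ with $\alpha=\sqrt{\mathcal E_0}$, and the excited level is small, so $\braket{w}{\psi}=\psi(0)$. The solution of $(E-H_g)\psi=w$ is proportional to $e^{-\sqrt{-E}\,r}$ and obeys $\psi'(0)=-\alpha\psi(0)+1$. Hence
\begin{equation}
\label{Halo}
F(E)=\alpha-\sqrt{-E},\qquad g_{A,B}^2=\frac{\Omega_{A,B}^2}{8\alpha},
\end{equation}
where $\sqrt{-E}=-i\sqrt E$ for $E>0$. The continuum thus adds no free parameter. Treating the halo as an isolated level amounts to replacing $F$ by its tangent at $-\mathcal E_0$.

\section{Binding Energy}
\label{BindSec}

\subsection{Floquet treatment}

For collision energy $\epsilon$, we write the state as
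\begin{equation}
e^{-i\epsilon t}\sum_m\big(\ket{\psi_m}+b_m\ket1\big)e^{im\theta},
\end{equation}
with an incoming wave only at $m=0$. Define $u_m=\braket{w}{\psi_m}$ and
\begin{equation}
F_m=F(\epsilon-m\omega),\qquad D_m=\delta+m\omega-\epsilon-\frac{i\gamma}{2}.
\end{equation}
The Schr\"odinger equation gives
\begin{equation}
\label{Ground}
(\epsilon-m\omega-H_g)\psi_m=(g_Ab_m+g_Bb_{m+1})\,w
\end{equation}
in the ground channel. Solving this for $m\neq0$, and adding the equation for $b_m$, we find
\begin{equation}
\label{Chain}
\begin{split}
-F_mu_m+g_Ab_m+g_Bb_{m+1}&=0\qquad(m\ne0),\\
D_mb_m+g_Au_m+g_Bu_{m-1}&=0 .
\end{split}
\end{equation}
This is a chain with sites $\ldots,u_{-1},b_0,u_0,b_1,u_1,\ldots$. Eliminating each half gives $g_Bb_1=-W_cu_0$ and $g_Ab_0=-W_ou_0$, where
\begin{align}
W_c&=\cfrac{g_B^2}{D_1+\cfrac{g_A^2}{F_1+\cfrac{g_B^2}{D_2+\cdots}}},\\
W_o&=\cfrac{g_A^2}{D_0+\cfrac{g_B^2}{F_{-1}+\cfrac{g_A^2}{D_{-1}+\cdots}}}.
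\end{align}
At low energy these describe the closed and the open sidebands. Since $\abs{D_m}$ and $\abs{F_m}$ diverge with $\abs m$, the tails converge by Worpitzky's theorem, which requires partial numerators of modulus at most $1/4$ when the denominators are scaled to one~\cite{Wall}. The amplitudes decay faster than any exponential.

Let $W=W_c+W_o$. Multiplying Eqs.~\eqref{Chain} by the conjugate amplitudes, summing, and taking the imaginary part gives
\begin{equation}
\label{Flux}
\abs{u_0}^2\Im W=\frac\gamma2\sum_m\abs{b_m}^2+\sum_{m\ne0}\abs{u_m}^2\Im F_m .
\end{equation}
The same identity holds for each half chain and each of its tails. A pole of a continued fraction would be a nonzero decaying solution of its half chain with $u_0=0$. The identity forces $b_m=0$ if $\gamma>0$, and $u_m=0$ in every open sideband. In either case Eqs.~\eqref{Chain} leave only the zero solution. Thus $W_o$ is always finite, and $W_c$ can have poles only when $\gamma=0$.

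At $m=0$, Eq.~\eqref{Ground} now describes scattering from the separable potential $-W\dyad w$, whose $T$ matrix is $-W\dyad w/(1+W\Sigma)$. If $\eta$ is the phase shift of $H_g$, then using $\Im\Sigma=-\pi\rho$,
\begin{equation}
S=e^{2i\eta}\left(1+\frac{2\pi i\rho W}{1+W\Sigma}\right)=e^{2i\eta}\,\frac{1+W\Sigma^*}{1+W\Sigma}.
\end{equation}
The probability that a collision is inelastic is therefore
\begin{equation}
\label{Loss}
P(\epsilon)=1-\abs S^2=\frac{4\,\Im F_0\,\Im W}{\abs{F_0+W}^2}.
\end{equation}
Equation~\eqref{Loss} is exact for the Hamiltonian~\eqref{Ham}, for either sign of $\delta$, and Eq.~\eqref{Flux} shows that $0\le P\le1$. Keeping only the sites $u_0,b_1,u_1$ assigns one laser to each leg, as in Ref.~\cite{Bohn}.

\subsection{Peak positions}
\label{PosSec}

To locate the peaks, we take $\delta>0$, $\gamma=0$, and $\epsilon\to0$. Then $W_c$ is real, and we define a peak by the vanishing of the real part of the denominator in Eq.~\eqref{Loss},
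\begin{equation}
\label{Peak}
F(0)+\Re W_o+W_c=0 .
\end{equation}
For the zero-range halo, $\alpha+W$ is the inverse of the light-dressed scattering length, so this is the usual resonance condition.

Let $J(\omega,s)$ be the real tridiagonal matrix on the sites $b_1,u_1,b_2,\ldots$, with diagonal $(D_1+s,-F_1,D_2,-F_2,\ldots)$ and off-diagonal $(g_A,g_B,g_A,\ldots)$, where $s\ge0$. Its diagonal entries increase strictly with $\omega$ and diverge along the chain. Its eigenvalues are therefore discrete, continuous in all parameters, and strictly increasing in $\omega$.

The $n$-th eigenvalue vanishes at exactly one frequency $\omega_n(s)$, and
\begin{equation}
\label{Bounds}
\mathcal E_0\le n\omega_n(s)\le\mathcal E_{\max},
\end{equation}
where $\mathcal E_{\max}$ solves $-F(-\mathcal E)(\delta+\mathcal E)=(g_A+g_B)^2$. To see this, first take $n\omega=\mathcal E_0$. The quadratic form of $J$ is then nonpositive on vectors supported on $u_1,\ldots,u_n$. Next, for any $\omega$, minimize the form over the $b_m$ and use
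\begin{equation*}
(g_Au_m+g_Bu_{m-1})^2\le(g_A+g_B)(g_Au_m^2+g_Bu_{m-1}^2).
\end{equation*}
This bounds the form below by
\begin{equation*}
\sum_{m\ge1}\left[-F_m-\frac{(g_A+g_B)^2}{D_m}\right]u_m^2 .
\end{equation*}
At $n\omega=\mathcal E_{\max}$, only the first $n-1$ brackets are negative. The min-max principle now gives Eq.~\eqref{Bounds}.

Since $W_c=g_B^2[J(\omega,0)^{-1}]_{11}$, it falls monotonically from $+\infty$ to $-\infty$ between its poles $\omega_{n+1}(0)$ and $\omega_n(0)$. As $W_o$ is continuous, Eq.~\eqref{Peak} has a solution in every such interval. We call any such solution an $n$-th peak, $\omega_n$. For $s>0$, the matrix $J(\omega,s)$ is singular exactly when $W_c=-g_B^2/s$, and $\omega_n(s)$ lies in the same interval. So whenever $\Re W_o\ge0$,
\begin{equation}
\label{Sdef}
\omega_n=\omega_n(s),\qquad s=\frac{g_B^2}{F(0)+\Re W_o}\le\frac{g_B^2}{F(0)} .
\end{equation}
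We normalize the real null vector of $J$ by $\sum_m(F_m'u_m^2+b_m^2)=1$. By Eq.~\eqref{Fprime}, this is the physical norm.

At weak driving the null vector is concentrated on $u_n$, and
\begin{equation}
F_n+\frac{g_A^2}{D_n}+\frac{g_B^2}{D_{n+1}}=O(g^4).
\end{equation}
Linearizing $F$ recovers Eq.~\eqref{KonEq}.

\subsection{Comparison with experiment}

\begin{table*}
\caption{\label{Tab}Peak positions $\omega_n/2\pi$ in kHz at $\delta/2\pi=1.5$ MHz. ``Exp'' is from Table I of Ref.~\cite{Kon}. ``Cont'' is the continuum model, Eq.~\eqref{Hand}, with $k=800$ from Ref.~\cite{Aman}. ``3-level'' is Eq.~\eqref{KonEq} with the global value $k=850$ fitted in Ref.~\cite{Kon}. Both use $\mathcal E_0/2\pi=83.0$ kHz and were evaluated by hand to about 0.1 kHz.}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
Intensity&\multicolumn{3}{c}{Peak 1}&\multicolumn{3}{c}{Peak 2}&\multicolumn{3}{c}{Peak 3}\\
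\cline{2-4}\cline{5-7}\cline{8-10}
(W/cm$^2$)&Exp&Cont&3-level&Exp&Cont&3-level&Exp&Cont&3-level\\
\hline
0.66&250.4&249.4&224.3&127.4&125.5&114.3&86.1&84.0&76.7\\
0.49&200.8&202.9&188.9&101.6&101.8&95.8&67.8&68.1&64.2\\
0.34&161.0&163.0&157.1&81.6&81.6&79.4&54.1&54.5&53.1\\
0.17&119.9&120.3&120.4&60.0&60.2&60.5&--&--&--
\end{tabular}
\end{ruledtabular}
\end{table*}

We now use Eq.~\eqref{Halo} with $g_A=g_B=g$. Eliminating the $b_m$ gives
\begin{equation}
\label{Rec}
\begin{split}
d_mu_m&=\lambda_mu_{m-1}+\lambda_{m+1}u_{m+1},\\
\lambda_m&=g^2/(\delta+m\omega),\\
d_m&=\sqrt{m\omega}-\alpha-\lambda_m-\lambda_{m+1}.
\end{split}
\end{equation}
Centered on site $n$, the peak condition becomes
\begin{equation}
\label{Hand}
d_n-\cfrac{\lambda_{n+1}^2}{d_{n+1}-\cfrac{\lambda_{n+2}^2}{d_{n+2}-\cdots}}-\cfrac{\lambda_n^2}{d_{n-1}-\cdots-\cfrac{\lambda_1^2}{\tilde d_0}}=0,
\end{equation}
where $\tilde d_0=\Re[d_0-\lambda_0^2/(d_{-1}-\cdots)]$. For $n=1$, the last term is $\lambda_1^2/\tilde d_0$.

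A few levels of each fraction suffice. For example, take $I=0.66$ W/cm$^2$, with all frequencies divided by $2\pi$ and given in kHz, so that $g^2=5795.6$. At $\omega=248$ we have $\tilde d_0=-15.83$, and the left side of Eq.~\eqref{Hand} for $n=1$ is
\begin{equation*}
0.418-1.178+0.694\approx-0.065 .
\end{equation*}
Its slope in $\omega$ is 0.047, so the peak is at 249.4 kHz.

Table~\ref{Tab} shows that all eleven positions agree with experiment to 2.2 kHz, although the light shift reaches twice the binding energy. We adjusted no parameter. A test that does not depend on the overall intensity calibration is to extract $k$ from each main peak. In order of increasing intensity, the continuum model gives 796, 791, 794, and 802. The drift found in Sec.~\ref{ExpSec} is gone, with no additional level.

The last few kHz should not be overinterpreted. Rounding $I$ to two digits moves the main peak by up to 1.4 kHz. Finite-range corrections are also omitted, and at the largest instantaneous intensity the decay length of the halo is only about four van der Waals lengths. If $k$ is refitted for every row, as in Ref.~\cite{Kon}, Eq.~\eqref{KonEq} places the higher order peaks to 0.6 kHz, whereas our model still misses those of the first row by more than 1 kHz. The gain is that one coupling now describes all intensities.

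\section{Lineshape}
\label{LineSec}

In a thermal gas, inelastic collisions remove atoms from the initial distribution at the rate $\dot n_a=-2Kn_a^2$, with~\cite{Bohn,Aman}
\begin{equation}
\label{Rate}
K=\frac1{2\pi}\left(\frac{4\pi}{k_BT}\right)^{3/2}\int_0^\infty P(\epsilon)\,e^{-\epsilon/k_BT}d\epsilon .
\end{equation}
Together with Eq.~\eqref{Loss}, this gives the thermal lineshape of every peak, including saturation. Equation~\eqref{Flux} divides the loss into two parts. The first is spontaneous emission. The second is ejection of the pair with extra kinetic energy in multiples of $\omega$, which persists even for $\gamma=0$.

For a narrow line, we can interpret Eq.~\eqref{Loss} in a single-pole approximation. With the null vector of $J(\omega_n(0),0)$,
\begin{equation}
W_c\simeq W_{\rm bg}+\frac{g_B^2b_1^2}{\bar m[\omega-\omega_n(0)]-\epsilon-i\gamma Z/2},
\end{equation}
where $Z=\sum_mb_m^2$ is the excited fraction and $\bar m$ is the mean sideband index. The pole of $S$ then has width
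\begin{equation}
\Gamma\simeq\gamma Z+\frac{2g_B^2b_1^2\,(\Im F_0+\Im W_o)}{\abs{F_0+W_o+W_{\rm bg}}^2}.
\end{equation}
The last two contributions are dissociation into the entrance channel and into the faster sidebands. The resonant collision energy rises with $\omega$ at the rate $\bar m$, which tends to $n$ at weak driving. Each line therefore has a thermal tail toward larger $\omega$, of width about $k_BT/\bar m$. This is the direction of the asymmetry seen in Ref.~\cite{Kon}.

We have not fitted measured lineshapes or absolute loss rates. Equation~\eqref{Halo} implies a one-photon optical length $\Omega^2/(8\alpha^3\gamma)$ about three times the value quoted in Ref.~\cite{Aman}, and we have not resolved this difference.

\section{Higher Order Peaks}
\label{HighSec}

\subsection{Beat-averaged binding energy}

We return to general $F$, with $\delta>0$ and $\gamma=0$. A negative eigenvalue $-\mathcal E(\theta)$ of the instantaneous Hamiltonian $H(\theta)$ obeys
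\begin{equation}
\label{Inst}
-F(-\mathcal E)\,(\delta+\mathcal E)=\abs{f(\theta)}^2 .
\end{equation}
The left side is negative for $\mathcal E<\mathcal E_0$ and then increases from zero to infinity. There is thus exactly one root, with $\mathcal E_0\le\mathcal E\le\mathcal E_{\max}$, and the rest of the spectrum is nonnegative. The eigenvector
\begin{equation}
\phi\propto-F(-\mathcal E)(H_g+\mathcal E)^{-1}\ket w-\frac{f}{\delta+\mathcal E}\ket1,
\end{equation}
normalized with a positive factor, is smooth and periodic in $\theta$, even where $f=0$. Let $G$ be the inverse of $H+\mathcal E$ on vectors orthogonal to $\phi$, with $G\phi=0$. Writing $\phi'=\partial_\theta\phi$, we define
\begin{align}
\mathcal A&=-i\braket{\phi}{\phi'}=\frac{g_B^2+g_Ag_B\cos\theta}{(\delta+\mathcal E)^2F'(-\mathcal E)+\abs f^2},\\
\mathcal C&=\mel{\phi'}{G}{\phi'}\ge0 .
\end{align}

Our result is the following. Fix $F$, $\delta>0$, and any $g_{\max}$, however large. Then, uniformly for $0<g_A,g_B\le g_{\max}$, every $n$-th peak satisfies
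\begin{equation}
\label{Law}
n\omega_n=\overline{\mathcal E}-\omega_n\overline{\mathcal A}+\omega_n^2\overline{\mathcal C}+O(n^{-3}),
\end{equation}
where a bar denotes the average over $\theta$. The second term is the Berry phase accumulated per beat. Unlike the derivation of Eq.~\eqref{KonEq}, this law does not require the light shift to be small compared with $\omega$, $\mathcal E_0$, or $\delta$.

\subsection{Derivation}

All terms in Eq.~\eqref{Law} are bounded, so it suffices to take $n$ large. By Eq.~\eqref{Bounds}, $\omega=O(1/n)$ is then small. The estimates below are uniform in the couplings and in $0\le s\le g_{\max}^2/F(0)$.

\textit{Open sidebands.} We first show that $\Re W_o\ge0$ for small $\omega$. Choose $0<E_-<E_+\le\delta/2$ so that $\Re F\ge0$ on $[0,E_+]$, and let $p>0$ be the minimum of $\Im F$ on $[E_-,E_+]$. The tails $W^{(j)}$ of $W_o=W^{(0)}$ lie in the upper half plane and obey
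\begin{equation}
W^{(j-1)}=\frac{g_A^2x}{D_{1-j}x+g_B^2},\qquad x=F_{-j}+W^{(j)} .
\end{equation}
Put $\tau(z)=\Re z/\Im z$. For $j\omega\le E_+$, we have $\tau(x)\ge\min\{\tau(W^{(j)}),0\}$ and
\begin{equation}
\tau(W^{(j-1)})=\tau(x)+\frac{D_{1-j}\Im x}{g_B^2}\left[1+\tau(x)^2\right].
\end{equation}
For $j\omega$ in $[E_-,E_+]$, the coefficient of the bracket is at least $c=\delta p/(2g_{\max}^2)$. One step in this window therefore gives $\tau\ge-1/(4c)$. Each further step adds at least $c$ until $\tau\ge0$, and $\tau$ then stays nonnegative down to $j=0$. For small $\omega$, the window contains the $2+1/(4c^2)$ steps that are needed. By Eq.~\eqref{Sdef}, it remains to prove Eq.~\eqref{Law} for $\omega_n(s)$.

\textit{Amplitude at threshold.} Take the normalized null vector of $J$ at $\omega=\omega_n(s)$. Set $Q_0=sb_1^2$ and $Q_m=g_Bu_mb_{m+1}$. Equations~\eqref{Chain} give
\begin{equation}
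Q_m-Q_{m-1}=D_mb_m^2+F_mu_m^2 .
\end{equation}
While $m\omega\le\mathcal E_0/2$, we have $F_m\ge F_*=F(-\mathcal E_0/2)>0$. In this range $Q_m$ increases from $Q_1\ge\delta b_1^2$, and
\begin{equation}
Q_{m+1}-Q_{m-1}\ge F_*u_m^2+\delta b_{m+1}^2\ge\frac{2\sqrt{F_*\delta}}{g_{\max}}\,Q_{m-1}.
\end{equation}
So $Q_m$ grows geometrically for about $\mathcal E_0/(2\omega)$ steps. At the last step it is bounded by the normalization, because $F'$ is bounded below near $-\mathcal E_0/2$. Hence $b_1=O(e^{-c'/\omega})$ for some $c'>0$.

The null vector defines a periodic state
\begin{equation}
\begin{split}
\Psi(\theta)&=\sum_{m\ge1}\big(\psi_m+b_m\ket1\big)e^{im\theta},\\
\psi_m&=-u_mF_m(H_g+m\omega)^{-1}w,
\end{split}
\end{equation}
with $\overline{\norm\Psi^2}=1$. If $F_m=0$, we define $\psi_m$ by continuity. With $M=-i\omega\partial_\theta$, this state satisfies
\begin{equation}
\label{Source}
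(H+M)\Psi=b_1\big(g_B\ket w-se^{i\theta}\ket1\big).
\end{equation}
It is thus a Floquet state up to an exponentially small source.

\textit{Adiabatic state.} Starting from $\phi_0=\phi$ and $\Lambda_0=\mathcal E$, define
\begin{equation}
\begin{split}
\Lambda_j&=i\braket{\phi}{\phi_{j-1}'},\\
\phi_j&=G\Big(i\phi_{j-1}'-\sum_{l=1}^{j-1}\Lambda_l\phi_{j-l}\Big).
\end{split}
\end{equation}
Then $\Lambda_1=-\mathcal A$. Since $\braket{\phi}{\phi_1}=0$, we also have $\Lambda_2=-i\braket{\phi'}{\phi_1}=\mathcal C$.

The condition $\int\rho\,dE/(1+E)<\infty$ makes $H(\theta)$ an analytic family of closed forms on a fixed domain, and its gap is at least $\mathcal E_0$. The eigenprojection and $G$ are therefore analytic~\cite{Kato}, and $\phi_j$, $\phi_j'$, and $\braket{w}{\phi_j}$ are uniformly bounded. For $\chi=\sum_{j=0}^3\omega^j\phi_j$ and $\Lambda=\sum_{j=0}^3\omega^j\Lambda_j$, the recursion cancels every order through the third:
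\begin{equation}
\label{Adiab}
(H+M+\Lambda)\chi=O(\omega^4).
\end{equation}

\textit{Quantization.} Consider the periodic function $y(\theta)=\braket{\chi}{\Psi}$. Equations~\eqref{Source} and \eqref{Adiab} give
\begin{equation}
\label{Scalar}
\begin{split}
My&=\braket{\chi}{(H+M)\Psi}-\braket{(H+M)\chi}{\Psi}\\
&=\Lambda^*y+O(\omega^4)
\end{split}
\end{equation}
in the root-mean-square norm over $\theta$.

We must check that $y$ is not too small. We have $H\ge-\mathcal E_{\max}\dyad\phi$, and $M\ge\omega$ on the harmonics present in $\Psi$. Pairing Eq.~\eqref{Source} with $\Psi$ and averaging gives
\begin{equation}
0\ge-sb_1^2\ge\omega-\mathcal E_{\max}\overline{\abs{\braket{\phi}{\Psi}}^2}.
\end{equation}
Thus $\norm y\ge\sqrt{\omega/\mathcal E_{\max}}-O(\omega)$. For the real function $V=\mathcal E-\omega\mathcal A+\omega^2\mathcal C$, Eq.~\eqref{Scalar} now implies
\begin{equation}
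\norm{(M-V)y}\le O(\omega^3)\norm y .
\end{equation}
The operator $M-V$ is self-adjoint on the circle, with eigenvalues $j\omega-\overline V$ for integer $j$. It follows that $\overline V/\omega$ is within $O(\omega^2)$ of an integer.

\textit{Order of the peak.} For fixed large $n$, the ratio $\overline V/\omega_n(s)$ is continuous in $(g_A,g_B,s)$ and always lies within $1/4$ of an integer. That integer cannot change as the couplings are lowered to zero. There $\omega_n(s)=\mathcal E_0/n$ and $\overline V=\mathcal E_0$, so the integer is $n$. This proves Eq.~\eqref{Law}.

\subsection{Explicit formulas}

For equal intensities, differentiating Eq.~\eqref{Inst} gives $\mathcal A=-\tfrac12\partial_\delta\mathcal E$. The Berry term then simply replaces $\delta$ by the mean detuning of the two lasers. For the zero-range halo, Eq.~\eqref{Law} becomes
\begin{equation}
\label{Mean}
\begin{gathered}
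n\omega_n=\overline{\mathcal E}+O(n^{-2}),\\
\left(\sqrt{\frac{\mathcal E}{\mathcal E_0}}-1\right)\left(\delta+\frac{\omega_n}2+\mathcal E\right)=\frac{\Omega^2}{2\mathcal E_0}\cos^2\frac\theta2 .
\end{gathered}
\end{equation}
At the highest intensity in Table~\ref{Tab}, this gives 243, 124.4, and 83.6 kHz, to be compared with the continued-fraction values 249.4, 125.5, and 84.0 kHz. The law is already useful at low order.

The law also shows why the three-level model underestimates the binding. Dropping the continuum restricts $H(\theta)$ to a subspace, so by the variational principle it can only reduce $\mathcal E(\theta)$. This holds at every intensity and for every potential in our class. To quantify it, let $L=\Omega^2/[2(\delta+\mathcal E_0)]$ be the linear shift. Expanding Eq.~\eqref{Inst} and using $\overline{\cos^4(\theta/2)}=3/8$ gives
\begin{equation}
\begin{split}
\overline{\mathcal E}&=\mathcal E_0+L+\frac32\left(\beta-\frac1{\delta+\mathcal E_0}\right)L^2+O(L^3),\\
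\beta&=\frac1{\nu_0}\int_0^\infty\frac{\rho(E)\,dE}{E+\mathcal E_0}.
\end{split}
\end{equation}
An isolated level has $\beta=0$, and its shift is sublinear. The zero-range halo has $\beta=1/(4\mathcal E_0)$, so the curvature changes sign when $\delta>3\mathcal E_0$. The experiment has $\delta\approx18\,\mathcal E_0$.

Finally, for the zero-range halo all three coefficients in Eq.~\eqref{Law} become elementary as $\delta\to\infty$ at fixed $z=L/\mathcal E_0$. In this limit $\mathcal A\to0$ and
\begin{equation}
\phi=\sqrt{2\kappa}\,e^{-\kappa r},\qquad\kappa=\alpha\left[1+z\cos^2\frac\theta2\right].
\end{equation}
Direct substitution shows that $G\,\partial_\kappa\phi=-r^2\phi/(4\kappa)$ up to a multiple of $\phi$, so $\mathcal C=\kappa'^2/(8\kappa^4)$. Taking the averages, we obtain
\begin{equation}
\label{Far}
\frac{n\omega_n}{\mathcal E_0}\simeq1+z+\frac38z^2+\frac{z^2(2+z)}{128(1+z)^{5/2}}\left(\frac{\omega_n}{\mathcal E_0}\right)^2 ,
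\end{equation}
in which $z$ need not be small.

As a check, second-order perturbation theory in Eq.~\eqref{Rec} with constant $\lambda_m$ gives
\begin{equation}
\begin{split}
n\omega_n/\mathcal E_0&=1+z+(2+c_n)z^2/8+O(z^3),\\
c_n&=\sqrt{n(n+1)}-\sqrt{n(n-1)} .
\end{split}
\end{equation}
The same $c_n$ was found by Dauer \textit{et al.}~\cite{Dauer} for a modulated scattering length. Its expansion $c_n=1+1/(8n^2)+\cdots$ agrees with Eq.~\eqref{Far}.

\section{Conclusion}

Two-frequency PA of a halo state can be solved exactly with the scattering continuum included. Equations~\eqref{Loss} and \eqref{Rate} give the full spectrum, and Eq.~\eqref{Law} extends the known formula for the peak positions to arbitrary intensity with a controlled error. The continuum reverses the curvature of the light shift, and this accounts for the high-intensity $^{86}$Sr peak positions without an additional level.

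The model contains one excited level and only two-body physics, so it does not describe the shifts seen near the atomic resonance~\cite{Aman,Kon}. Equation~\eqref{Law} is proved for red detuning and is asymptotic in $n$. For the lowest peak, or for blue detuning, the continued fractions should be used directly. They also give the complex scattering length $1/(\alpha+W)$, which is the quantity needed to design optical control of interactions in $^{86}$Sr.

\end{document}
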